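\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\title{Analyticity of the hard-sphere pressure. A proof without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Fern\'andez--Procacci--Scoppola bound on the
radius of analyticity of the pressure of hard spheres in any dimension.
Zeros of the partition function are excluded by one inclusion--exclusion
identity and one supremum. The bound is not derived from trees, from a graph
expansion or from an induction on the volume.
\end{abstract}

\vskip.5cm

In \cite{FPS} Fern\'andez, Procacci and Scoppola enlarged the disc in which the
pressure of hard spheres was known to be analytic. Their proof combines the tree
identity of Penrose \cite{Pe67}, used as in \cite{FP}, with a count of trees of
prescribed degrees. The purpose of this letter is to obtain their theorem
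directly from the definition of the partition function.

\vglue.5truecm

Let $R>0$ be the diameter of the spheres. For a finite sequence
$X=(x_1,\dots,x_n)$ of points of $\mathbb{R}^d$ we write $\#X=n$, and we put
$h(X)=1$ if $|x_i-x_j|>R$ for all $i\ne j$ and $h(X)=0$ otherwise. We denote by
$B_x$ the closed ball of radius $R$ centered at $x$, and we set
$B_X=B_{x_1}\cup\dots\cup B_{x_n}$. The empty sequence is allowed, with
$h(\emptyset)=1$ and $B_\emptyset=\emptyset$. The ball centered at the origin is
called $B$ and its volume $V_d(R)$.

All regions below are bounded Borel sets. The partition function of a region
$\Lambda$ is
$$
\Xi(z,\Lambda)\;=\;\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}h(X)\,dX\;.
$$
It is a polynomial in $z$ with constant term $1$, and
$|\Xi(z,\Lambda)|\le e^{|z||\Lambda|}$. When the volume $|\Lambda|$ is positive,
the pressure in $\Lambda$ is $P(z,\Lambda)=|\Lambda|^{-1}\log\Xi(z,\Lambda)$,
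with $P(0,\Lambda)=0$. Its Taylor series is given by Mayer's formula
\cite[Chapter 4]{Ru}:
\begin{equation}\label{mayer}
P(z,\Lambda)=\sum_{n\ge1}b_n(\Lambda)\,z^n\;,\qquad
b_n(\Lambda)=\frac{1}{n!\,|\Lambda|}\int_{\Lambda^n}\varphi(G_X)\,dX\;.
\end{equation}
Here $G_X$ is the graph on $\{1,\dots,n\}$ that joins $i\neq j$ when
$|x_i-x_j|\le R$, and $\varphi(G)=\sum_g(-1)^{|g|}$, the sum running over the
sets $g$ of edges of $G$ that connect all its vertices. This identity of formal
power series is the only result on the gas that we quote without proof. Let
$|P|(z,\Lambda)$ be the series (\ref{mayer}) with $z$ and $\varphi$ replaced by
their absolute values.

The classical sufficient condition for analyticity is $|z|\,V_d(R)<1/e$
\cite{Gr,Pe63,Ru}. The condition of \cite{FPS} is
\begin{equation}\label{fps}
|z|\,V_d(R)\;\le\;\max_{a>0}\frac{a}{C_d(a)}\;,
\end{equation}
where
$$
C_d(a)=\sum_{s\ge0}\frac{\widetilde g_d(s)}{s!}\,a^s\;,\qquad
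\widetilde g_d(s)=\frac1{V_d(R)^s}\int_{B^s}h(Y)\,dY\;.
$$
Note that $C_d$ is itself a partition function, that of the ball $B$. Fix any
$a>0$ and put
$$
\mu=\frac{a}{V_d(R)}\;,\qquad K=C_d(a)=\Xi(\mu,B)>1\;,\qquad r=\frac\mu K\;.
$$
For the maximizing $a$, condition (\ref{fps}) reads $|z|\le r$. We shall prove
the following statements, which contain the theorem of \cite{FPS}.
{\it
\begin{itemize}
\item[\rm(i)] If $|z|\le r$, then $|\Xi(z,\Lambda)|\ge e^{-\mu|\Lambda|}$ for
every region $\Lambda$.
\item[\rm(ii)] If $|z|\le r$, then $|P|(z,\Lambda)\le\mu$ for every region
$\Lambda$ of positive volume.
\item[\rm(iii)] As $\Lambda\to\mathbb{R}^d$ in the sense of van Hove,
$P(z,\Lambda)$ converges, uniformly for $|z|\le r$, to the sum of a power series
that converges absolutely on this closed disc.
\end{itemize}}
\noindent
The difficulty is in (i). Statements (ii) and (iii) follow from it by standard
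arguments, which we include. At the end we check that the limit is analytic
also at the points of the circle $|z|=r$.

Other routes to bounds of this type are known. Fialho \cite{Fi}, developing an
argument of Harvey and Vondr\'ak (see \cite{HV}), proves the discrete criterion
of \cite{FP} by induction on the number of polymers. That argument compares
ratios of partition functions at negative and positive activities, and it gives
a discrete counterpart of (i). In the continuum, the induction of Hofer-Temmel
\cite{HT} gives the classical constant $1/e$. The work closest to ours is that
of Jansen and Kolesnikov \cite[Section 2.1]{JK}, who extend the method of
\cite{BFP}. They expand the correlation functions in multi-rooted graphs, prove
that these series are dominated by any solution of a system of
Kirkwood--Salsburg inequalities, and exhibit a solution under a condition that
reduces to (\ref{fps}) for hard spheres. On the positive real axis analyticity
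is now known much further out \cite{MP,GJ}, but those results do not provide
the disc (\ref{fps}).

Our ingredients have precedents. Identity (\ref{ie}) below is a form of the
Kirkwood--Salsburg and Mayer--Montroll equations. Geometric weights as in
(\ref{M}) go back to Penrose and Ruelle \cite{Pe63,Ru}, and the relation between
these equations and the zeros of $\Xi$ was studied by Pastur \cite{Pa}. The gain
over $1/e$ comes, as in \cite{FPS,JK}, from not discarding the factor $h(Y)$.
The simplification is that we take the supremum over the partition functions
themselves, without dividing by $\Xi(z,\Lambda)$. It is then finite for a
trivial reason, and it turns out to be equal to $|\Xi(z,\Lambda)|$. There is no
series to dominate and no operator to invert.

\vglue.5truecm

We begin with the identity. For any two regions $A$ and $S$,
\begin{equation}\label{ie}
\Xi(z,A\setminus S)\;=\;\sum_{k\ge0}\frac{(-z)^k}{k!}
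\int_{(A\cap S)^k}h(Y)\,\Xi(z,A\setminus B_Y)\,dY\;.
\end{equation}
Indeed, write the $n$-th integral on the left as
$\int_{A^n}h(X)\prod_i\bigl(1-\mathbf 1_S(x_i)\bigr)\,dX$ and expand the
product. By symmetry, the $\binom nk$ terms with $k$ factors $-\mathbf 1_S$ have
the same integral. Call $Y$ the $k$ selected points and $W$ the other $n-k$.
Then $h(Y,W)$ equals $h(Y)h(W)$ if all points of $W$ lie outside $B_Y$, and
vanishes otherwise. Integrating over $W$ and summing over $n-k$ produces
$\Xi(z,A\setminus B_Y)$. All the sums are finite.

Now fix $\Lambda$ and $z\in\mathbb{C}$, let $t=|z|$, and define
\begin{equation}\label{M}
f(X)=\bigl|\Xi(z,\Lambda\setminus B_X)\bigr|\;,\qquad
M=\sup_X\frac{f(X)}{K^{\#X}}\;,
\end{equation}
the supremum being over all finite sequences, the empty one included. Clearly
$M\le e^{t|\Lambda|}<\infty$. Apply (\ref{ie}) with $A=\Lambda\setminus B_X$ and
use $f(X,Y)\le MK^{\#X+k}$. For every $X$ and $S$ we get
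\begin{equation}\label{key}
\bigl|\Xi\bigl(z,\Lambda\setminus(B_X\cup S)\bigr)\bigr|
\;\le\;\sum_{k\ge0}\frac{t^k}{k!}\int_{S^k}h(Y)\,f(X,Y)\,dY
\;\le\;M\,K^{\#X}\,\Xi(tK,S)\;.
\end{equation}

Suppose that $t<r$, that is, $tK<\mu$. We use (\ref{key}) twice. With
$X=\emptyset$ and $S=\Lambda$ its left side is $1$, so
\begin{equation}\label{low}
M\;\ge\;e^{-tK|\Lambda|}\;>\;0\;.
\end{equation}
With $S=B_x$ it gives, for all $X$ and $x$,
\begin{equation}\label{contr}
\frac{f(X,x)}{K^{\#X+1}}\;\le\;\theta M\;,\qquad\text{where}\quad
\theta=\frac{\Xi(tK,B)}{K}<\frac{\Xi(\mu,B)}{K}=1\;.
\end{equation}
Thus the nonempty sequences contribute at most $\theta M<M$ to the supremum
(\ref{M}), which must therefore be attained at the empty one. In other words,
$$
|\Xi(z,\Lambda)|\;=\;M\;\ge\;e^{-\mu|\Lambda|}\;.
$$
By continuity in $z$, the bound $|\Xi(z,\Lambda)|\ge e^{-\mu|\Lambda|}$ persists
for $|z|=r$. This proves (i).

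\vglue.5truecm

To pass to (ii) we need the classical alternation of signs \cite{Gr,SS}: if $G$
has $n$ vertices, then $(-1)^{n-1}\varphi(G)\ge0$. We recall the usual proof, by
induction on the number of edges, with loops and multiple edges allowed. If $G$
has no edges, $\varphi(G)$ is $1$ for $n=1$ and $0$ for $n>1$. If $G$ has a
loop, the terms of $\varphi(G)$ cancel in pairs. Otherwise take an edge $e$.
Separating the sets $g$ that omit $e$ from those that contain it gives
$\varphi(G)=\varphi(G-e)-\varphi(G/e)$, and the contracted graph $G/e$ has
$n-1$ vertices. This completes the induction.

By (i), the polynomial $\Xi(\cdot,\Lambda)$ has no zeros in the closed disc
$|z|\le r$, so the series (\ref{mayer}) converges there to $P(z,\Lambda)$. Its
coefficients are real. Hence, for $|z|\le r$,
$$
|P|(z,\Lambda)\;=\;-P(-|z|,\Lambda)
\;=\;-\frac1{|\Lambda|}\log\bigl|\Xi(-|z|,\Lambda)\bigr|\;\le\;\mu\;,
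$$
which is (ii).

For (iii), observe that $\varphi(G_X)$ is bounded for fixed $n$, is translation
invariant, has constant sign, and vanishes unless every $x_i$ is within
$(n-1)R$ of $x_1$. Let $b_n$ be $1/n!$ times its integral over
$x_2,\dots,x_n\in\mathbb{R}^d$ with $x_1$ fixed. Let $\Lambda_n$ be the set of
points of $\Lambda$ at distance more than $nR$ from its complement. Then
$b_n(\Lambda)$ and $b_n$ have the same sign, and
$$
\frac{|\Lambda_n|}{|\Lambda|}\,|b_n|\;\le\;|b_n(\Lambda)|\;\le\;|b_n|\;.
$$
Along a van Hove sequence $|\Lambda_n|/|\Lambda|\to1$ for each $n$, so
$b_n(\Lambda)\to b_n$. Fatou's lemma and (ii) give $\sum_n|b_n|r^n\le\mu$. By
dominated convergence, $P(z,\Lambda)\to\sum_nb_nz^n$ uniformly for $|z|\le r$.
This proves (iii), and with it the theorem of \cite{FPS}.

\vglue.5truecm

Like the estimate of \cite{FPS}, the above gives absolute convergence on the
closed disc, and hence analyticity in its interior. One more use of (\ref{key})
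shows that the pressure is analytic across the boundary as well. We apply
(\ref{key}), which holds for every $z$, to the sequence $(X,y_1)$ and the region
$B_{y_2}\setminus B_{y_1}$:
$$
f(X,y_1,y_2)\;\le\;M\,K^{\#X+1}\,\Xi(tK,B_{y_2}\setminus B_{y_1})\;.
$$
Take again $S=B_x$ in (\ref{key}), and use this bound in the term $k=2$ of the
middle sum. The result is $f(X,x)\le MK^{\#X}F(t)$, where
$$
F(t)\;=\;\Xi(tK,B)-\frac{t^2K}{2}\int_{B^2}h(y_1,y_2)\,
\Bigl[K-\Xi(tK,B_{y_2}\setminus B_{y_1})\Bigr]\,dy_1\,dy_2
$$
is a polynomial with nonnegative coefficients that does not depend on
$\Lambda$. At $t=r$ the bracket equals
$\Xi(\mu,B_{y_2})-\Xi(\mu,B_{y_2}\setminus B_{y_1})$, which is at least
$\mu\,|B_{y_1}\cap B_{y_2}|$. This is positive for $y_1,y_2$ in the interior of
$B$, and the pairs with $h(y_1,y_2)=1$ have positive measure. Hence $F(r)<K$,
and we can choose $r'>r$ with $F(r')<K$. For $t\le r'$, the inequality in
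(\ref{contr}) holds with $\theta=F(t)/K<1$, while (\ref{low}) is unchanged. The
proofs of (i)--(iii) therefore go through with $r'$ and $r'K$ in place of $r$
and $\mu$. In particular, the pressure is analytic at every $z$ that satisfies
(\ref{fps}), the case of equality included.

Since the polynomial $C_d$ is that of \cite{FPS}, so are the numerical
consequences. For $d=2$ those authors compute
$\widetilde g_2(2)=3\sqrt3/(4\pi)$ and estimate the remaining coefficients by a
Monte Carlo simulation, which we have not repeated. With their values,
(\ref{fps}) covers $|z|\,V_2(R)\le0.5107$, against the classical
$1/e=0.3678\ldots$

\end{document}
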